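\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\RR}{\mathbb R}

\title[Supersonic patches and bubbles]{Supersonic patches and bubbles in the Frankl problem: solvability and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the two-dimensional steady irrotational Euler equations between a wall with prescribed velocity and an unknown sonic curve. Hu and Li constructed such a patch, of class $C^{1,1/6}$, from $C^2$ data on an arc where the flow accelerates. We prove that for data of class $C^s$, $s>4/3$, the flow and the sonic curve are of class $C^{s-1/3}$, and of class $C^{s-1/6}$ away from the points where the sonic curve meets the wall. Both exponents and the threshold $4/3$ are optimal. No monotonicity of the Mach number is needed, so the construction gives a complete supersonic bubble. A regular bubble exists if and only if one explicit inequality holds on the wall, and it is unique. We also determine when the two given arcs of the modified Frankl problem can be joined under one bubble.
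\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A fast enough subsonic stream passing a convex body becomes supersonic in a bounded zone attached to the wall \cite{CF}. This supersonic bubble is closed by a sonic curve whose position is not known in advance. Morawetz \cite{Mor} showed that a smooth flow of this kind is in general destroyed when the profile is perturbed. Frankl \cite{Fra} proposed to leave an arc $\widehat{EF}$ of the profile free. In the modified Frankl problem of Kuz'min \cite{Kuz}, the velocity is prescribed on the two neighbouring arcs $\widehat{PE}$ and $\widehat{FQ}$, where $P$ and $Q$ are sonic.

The classical work on bubbles starts from a flow that is assumed to exist. Nikolskii and Taganov \cite{NT} found that the flow angle is monotone along the sonic curve and that the curvature of the wall limits the rate of change of the speed. Friedrichs \cite{Fri} studied the absence of limiting lines; see also \cite{Bers}. On the constructive side, Zhang and Zheng \cite{ZZ} obtained supersonic solutions near a given sonic curve, and Hu and Li \cite{HL0} built a patch from data on a streamline and a characteristic.

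The closest work to ours is \cite{HL}. There Hu and Li prescribe $C^2$ data on $\widehat{PE}$ alone, with the wall increasing and concave and the Mach number increasing. Under one further inequality they obtain a solution and a sonic curve of class $C^{1,1/6}$. They leave the continuation to a whole bubble for future work. Their construction has been adapted to axisymmetric, relativistic and self-similar flows \cite{Hu,BR2,HW,PR}. For the self-similar patch, \cite{PR} gives $C^{1,\mu}$ for all $\mu<1/3$, and for a semi-hyperbolic patch \cite{BR1} gives $C^{1,1/2}$. We know of no earlier result showing that an exponent for such a patch is optimal.

We consider the same equations as \cite{HL}. For a gas with $p=A\rho^\gamma$, $\gamma>1$, they read
\begin{equation}\label{euler}
(c^2-u^2)u_x-uv(u_y+v_x)+(c^2-v^2)v_y=0,\qquad u_y=v_x,\qquad q^2+\frac{2c^2}{\gamma-1}=B_0 .
\end{equation}
Here $(u,v)=q\ve$ is the velocity, $\ve=(\cos\theta,\sin\theta)$, $c$ is the sound speed and $M=q/c$ is the Mach number. We put $\vn=(-\sin\theta,\cos\theta)$ and write $\pa_{\ve},\pa_{\vn}$ for the derivatives in these directions. The wall $\widehat{PE}$ is a graph $y=\varphi(x)$, $x_1\le x\le x_2$. On it we prescribe
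\begin{equation}\label{data}
\theta=\hat\theta:=\arctan\varphi',\qquad M=\hat M,\qquad\text{where } \hat M(x_1)=1 \text{ and } \hat M>1\text{ on }(x_1,x_2).
\end{equation}
We write $C^s=C^{m,\alpha}$ for $s=m+\alpha$, $0\le\alpha<1$. A function on a closed set is $C^s$ if it is the restriction of a $C^s$ function.

\begin{definition}\label{def}
A \emph{patch} is a closed Jordan region $G$ together with a solution $(u,v)\in C^1(G)$ of \eqref{euler}, \eqref{data} such that:
\begin{enumerate}
\item[(i)] the positively oriented boundary of $G$ consists of $\widehat{PE}$, the negative characteristic $\widehat{ED}$ that leaves the wall upwards at $E$, and a rectifiable arc $S$ from $D$ to $P$;
\item[(ii)] $M=1$ on $S$ and $M>1$ on $G\setminus S$.
\end{enumerate}
If $\hat M(x_2)=1$, then $D=E$ and the patch is called a \emph{bubble}. A patch is \emph{regular} if $\pa_{\vn}M\ne0$ on $S$.
\end{definition}

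Thus the sonic curve of a regular patch is a nondegenerate level curve of $M$ that is nowhere perpendicular to the flow. Solvability is governed by the inequality
\begin{equation}\label{A}
\frac{\varphi''}{1+(\varphi')^2}+\frac{2\sqrt{\hat M^2-1}\;|\hat M'|}{\hat M\,\big(2+(\gamma-1)\hat M^2\big)}<0\qquad\text{on }[x_1,x_2].
\end{equation}
For increasing $\hat M$ this is the condition of \cite{HL}. Our main result is the following.

\begin{theorem}\label{main}
Let $\varphi',\hat M\in C^s[x_1,x_2]$ with $s>4/3$.
\begin{enumerate}
\item[(a)] If \eqref{A} holds, there is exactly one regular patch. The velocity on $G$ and the sonic curve $S$ are of class $C^{s-1/3}$. Away from the sonic points of the wall both are locally $C^{s-1/6}$, and the velocity is locally $C^s$ on $G\setminus S$. (If $s-1/3$ or $s-1/6$ is an integer, it is to be replaced by any smaller number.) The angle $\theta$ decreases strictly along $\widehat{PD}$ and $\widehat{DE}$.
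\item[(b)] Suppose that $\hat M(x_2)=1$, or that $\hat M$ is nondecreasing. Then a regular patch exists only if \eqref{A} holds. A patch of any kind exists only if \eqref{A} holds with $\le$ in place of $<$.
\item[(c)] If \eqref{A} holds, $\hat M(x_2)=1$ and the data are analytic, then the bubble extends to an analytic solution in a neighbourhood of $G$ which is subsonic beyond $S$.
\end{enumerate}
\end{theorem}

Under \eqref{A} the wall can be parametrized by its turning angle $r=\hat\theta(x_1)-\hat\theta\in[0,\ell]$. Given $P$ and $\hat\theta(x_1)$, the data are then described by two functions of $r$: the Mach number, of class $C^s$, and the radius of curvature $R>0$, of class $C^{s-1}$. Changing $R$ does not affect \eqref{A}.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Take any data as in Theorem \ref{main}(a), and keep the Mach number fixed as a function of $r$. For a residual set of positive $R\in C^{s-1}[0,\ell]$ the following holds. No subarc of $S$ is a $C^\beta$ curve with $\beta>s-1/6$. If $\hat M'(x_1)>0$, no subarc containing $P$ is a $C^\beta$ curve with $\beta>s-1/3$.
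\item[(b)] There are data of class $C^{4/3}$ that satisfy \eqref{A} and admit no regular patch.
\item[(c)] In Theorem \ref{main}(c), an arbitrarily small $C^\infty$ change of $R$ produces a bubble that has no $C^1$ continuation, as a solution, across some point of $S$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\nabla M\neq0$ on $S$, the velocity cannot be smoother than $S$. So under the hypotheses of \cite{HL}, where $s=2$, the exact regularity of both is $C^{1,2/3}$ up to $P$ and $C^{1,5/6}$ on the rest of the sonic curve. Data of class $C^\infty$ give a flow that is $C^\infty$ on all of $G$.
\end{remark}

The next statement concerns the free arc. In it, $\nu$ is the Prandtl--Meyer angle \eqref{sigma}.

\begin{corollary}\label{free}
Let data of class $C^s$, $s>4/3$, satisfying \eqref{A} be given on two graphs $\widehat{PE}$ and $\widehat{FQ}$ with $x_E<x_F$. Assume $\hat M=1$ at $P$ and $Q$, and $\hat M>1$ elsewhere. These data extend to $C^s$ data on a wall $\widehat{PQ}$ that carries a regular bubble if and only if
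\begin{equation}\label{join}
|\nu_F-\nu_E|<\theta_E-\theta_F,\qquad \tan\theta_F<\frac{y_F-y_E}{x_F-x_E}<\tan\theta_E .
\end{equation}
In particular, every patch of Theorem \ref{main}(a) with $\hat M(x_2)>1$ and $\varphi'(x_2)>0$ is part of a symmetric regular bubble.
\end{corollary}

\begin{remark}
Two questions are not settled here. When equality occurs in \eqref{A}, we do not decide whether a non-regular bubble exists. We also do not construct the exterior subsonic flow. Theorem \ref{sharp}(c) shows that for general smooth data it does not exist even locally.
\end{remark}

Like \cite{HL}, we solve a linear problem in a hodograph plane, but we use Chaplygin's classical variables. In them, constants are solutions, translations are symmetries, and there is an exact maximum principle. This principle is a form of the bounds in \cite[Section 3.2]{HL}; see \cite{ANP} for related ones. Applied to differences and to dyadic pieces of the solution, it gives the H\"older estimates. The numbers $1/6$ and $1/3$ come from the Airy scaling and are familiar from Sobolev estimates for the Tricomi equation \cite{RWY}. The main difficulty is that our data lie on a curve of low regularity which meets the degenerate line. The larger loss is caused by waves of frequency $\lambda$ that leave the wall at distance $\lambda^{-2/3}$ from $P$. The idea of Theorem \ref{main}(b) is due to Nikolskii and Taganov \cite{NT}; we prove it in the class of Definition \ref{def}.

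Section \ref{s2} reformulates the problem and Section \ref{s3} solves it in the hodograph plane. Section \ref{s4} returns to the physical plane and proves Theorem \ref{main} and Corollary \ref{free}. Section \ref{s5} proves Theorem \ref{sharp}.

\section{Reformulation of the problem}\label{s2}

\subsection{Equations for the flow angle and the speed}

By Bernoulli's law, $\rho$ and $M$ are analytic functions of $q$, with $\rho$ decreasing and $M$ increasing. Let $c_*$ be the sonic speed and set
\begin{equation}\label{sigma}
\sigma=\int_{c_*}^q\frac{\rho\,dq}{q},\qquad K(\sigma)=\frac{M^2-1}{\rho^2},\qquad \nu(\sigma)=\int_0^\sigma\sqrt{K(t)}\,dt .
\end{equation}
Then $K$ is analytic, has the sign of $\sigma$, and satisfies $K'>0$ for $\sigma\ge0$. On a compact range $0\le\sigma\le\bar\sigma$ we have $K\asymp\sigma$ and $\nu\asymp\sigma^{3/2}$. Since
\[
d\nu=\frac{2\sqrt{M^2-1}}{M(2+(\gamma-1)M^2)}\,dM,
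\]
condition \eqref{A} says that $(\hat\theta\pm\hat\nu)'<0$, where $\hat\nu$ is the value of $\nu$ on the wall.

In the frame $(\ve,\vn)$, system \eqref{euler} becomes
\begin{equation}\label{frame}
\pa_{\vn}\sigma=\rho\,\pa_{\ve}\theta,\qquad \pa_{\vn}\theta=\rho K\,\pa_{\ve}\sigma .
\end{equation}
We orient the positive and negative characteristics by the unit vectors $\tau_\pm=M^{-1}(\vn\pm\rho\sqrt K\,\ve)$. From \eqref{frame},
\begin{equation}\label{riem}
\begin{gathered}
\tau_\pm\cdot\nabla(\theta\mp\nu)=0,\qquad \tau_\pm\cdot\nabla\sigma=\frac\rho M\,\pa_{\ve}(\theta\pm\nu),\\
\frac{\pa(\theta,\sigma)}{\pa(x,y)}=\rho\,\pa_{\ve}(\theta+\nu)\,\pa_{\ve}(\theta-\nu).
\end{gathered}
\end{equation}

\subsection{The hodograph system}

Let $z=(x,y)$ and $r=\hat\theta(x_1)-\theta$, so that $\ve_r=-\vn$ and $\vn_r=\ve$. Define the potential and the stream function by $d\phi=q\,\ve\cdot dz$ and $d\psi=-\rho q\,\vn\cdot dz$. Where $(r,\sigma)$ are local coordinates, put $a=\phi_r$ and $b=\psi_r$. Inverting the Jacobian matrix turns \eqref{frame} into $\phi_\sigma=Kb$, $\psi_\sigma=a$. Hence
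\begin{equation}\label{z}
z_r=\frac1q\Big(a\ve-\frac b\rho\vn\Big),\qquad z_\sigma=\frac1q\Big(Kb\,\ve-\frac a\rho\vn\Big),\qquad
\frac{\pa(x,y)}{\pa(r,\sigma)}=-\frac{a^2-Kb^2}{\rho q^2},
\end{equation}
and
\begin{equation}\label{H}
a_\sigma=Kb_r,\qquad b_\sigma=a_r .
\end{equation}
By a solution of \eqref{H} we mean a continuous distributional solution.

Conversely, let $(a,b)$ solve \eqref{H}. The identities $(1/q)_\sigma=-1/(\rho q)$ and $(1/\rho q)_\sigma=K/q$ show that the first two equations of \eqref{z} are compatible. Where $a^2\ne Kb^2$, the local inverse of $z$ solves \eqref{frame}, and
\begin{equation}\label{normal}
\pa_{\vn}\sigma=-\frac{\rho q\,a}{a^2-Kb^2}.
\end{equation}

\subsection{The boundary data and the result in the hodograph plane}

Assume \eqref{A}, with data of class $C^s$, $s\ge1$. The wall is a curve $\hat z(r)$, $0\le r\le\ell<\pi$, with $\hat z'=R\ve$. Its image in the hodograph plane is a graph $\Gamma:\sigma=g(r)$, where $g\in C^s$, $g(0)=0$ and
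\begin{equation}\label{mu}
\mu:=\max\Big|\frac{d}{dr}\nu(g(r))\Big|=\max\sqrt{K(g)}\,|g'|<1 .
\end{equation}
Put $f=qR\in C^{s-1}$. The condition $z_r+g'z_\sigma=R\ve$ on $\Gamma$ is equivalent to
\begin{equation}\label{bc}
a=\frac{f}{1-K(g)(g')^2},\qquad b=-g'a\qquad\text{on }\Gamma .
\end{equation}
Thus $d\phi=f\,dr$ on $\Gamma$, and we may take $\psi=0$ there.

If $g(\ell)=0$, put $L=\ell$. Otherwise extend $g$ to an interval $[0,L]$ by blending $g'$ into a small negative constant just beyond $\ell$, and extend $f$ as a positive function. In both cases $g\in C^s[0,L]$, $f\in C^{s-1}[0,L]$, $g(L)=0$, $g>0$ on $(0,L)$, and \eqref{mu} holds on $[0,L]$. We set $g=0$ outside $[0,L]$ and fix $\bar\sigma>\max g$ in the domain of $K$. The functions
\[
\xi(r)=r+\nu(g(r)),\qquad \eta(r)=r-\nu(g(r))
\]
are increasing bijections of $[0,L]$. With $r^*=\eta(\ell)$, let
\[
\Omega=\{0<r<L,\ 0<\sigma\le g(r)\},\qquad \Omega_0=\{(r,\sigma)\in\overline\Omega:\ r-\nu(\sigma)\le r^*\}.
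\]
The set $\Omega_0$ lies in $\{r\le\ell\}$ and will be the image of the patch.

Any two interior points of $\Omega$ are joined inside $\Omega$ by a path whose length is at most $C$ times their distance: take the segment between them and truncate it just below $\Gamma$. So a function with bounded gradient on $\Omega$ is Lipschitz. By Whitney's theorem \cite{Whi}, a function whose derivatives of order at most $k$ are uniformly $C^t$ on such a set, $0<t<1$, extends to a $C^{k+t}$ function on the plane.

\begin{theorem}\label{hod}
Let $s>4/3$. Problem \eqref{H}, \eqref{bc} has a unique solution in $\Omega$, and
\begin{equation}\label{pos}
a-\sqrt K\,|b|\ge\tfrac12\min f>0 .
\end{equation}
With the convention of Theorem \ref{main} on integer exponents, $(a,b)\in C^{s-4/3}(\overline\Omega)$. It is locally $C^{s-7/6}$ on $\overline\Omega\setminus\{(0,0),(L,0)\}$ and locally $C^{s-1}$ on $\Omega$. Moreover, $a(\cdot,0)\in C^t[0,L]$ for every $t<s-1$.
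\end{theorem}

\section{Solutions in the hodograph plane}\label{s3}

This section proves Theorem \ref{hod}. We write $s=m+\alpha$ and
\[
A_\pm=a\pm\sqrt K\,b,\qquad |(a,b)|_\sigma=|a|+\sqrt{K(\sigma)}\,|b|=\max|A_\pm| .
\]
For a function $W(r,\sigma)$ we write $|\nabla W|_\sigma=|W_\sigma|+\sqrt K\,|W_r|$.

\subsection{Existence and the maximum principle}

\begin{lemma}\label{max}
Let $\tilde g:\RR\to[0,\bar\sigma]$ be such that $\nu\circ\tilde g$ has Lipschitz constant at most $\mu$. For continuous data on the graph of $\tilde g$, system \eqref{H} has a unique solution in $\{0<\sigma\le\tilde g(r)\}$. The values $A_\pm(r,\sigma)$ lie between the minimum and the maximum of $A_+$ and $A_-$ on the arc
\begin{equation}\label{dep}
\{(r',\tilde g(r')):\ |r'-r|\le\nu(\tilde g(r'))-\nu(\sigma)\}.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>0$, system \eqref{H} is equivalent to
\[
(\pa_\sigma\mp\sqrt K\,\pa_r)A_\pm=\frac{K'}{4K}(A_\pm-A_\mp).
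\]
Follow the characteristic $r\pm\nu=\text{const}$ upwards from $(r,\sigma)$. Since $\mu<1$, it meets the graph exactly once, at a point $p_\pm$ of height $\sigma_\pm$. Integration along it gives
\begin{equation}\label{int}
A_\pm(r,\sigma)=\Big(\frac{K(\sigma)}{K(\sigma_\pm)}\Big)^{1/4}A_\pm(p_\pm)+\int_\sigma^{\sigma_\pm}\frac{K'(t)}{4K(t)}\Big(\frac{K(\sigma)}{K(t)}\Big)^{1/4}A_\mp\,dt .
\end{equation}
The weights on the right are positive and have total mass one. The mass of the integral is at most $1-(K(\sigma)/K(\bar\sigma))^{1/4}$. So \eqref{int} is a contraction in the maximum norm on the compact region enclosed by the two characteristics and the arc \eqref{dep}. It preserves the stated bounds, and the lemma follows.
\end{proof}

Take $\tilde g=g$. On $\Gamma$ we have $A_\pm=f/(1\pm\sqrt Kg')\ge f/2$. This proves existence, uniqueness and \eqref{pos}.

In $\sigma>0$ the system is linear and strictly hyperbolic, and its data are $C^{m-1}$ on a spacelike $C^m$ curve. So the solution is $C^{m-1}$ on $\Omega$ \cite[Chapter V]{CH}. The pairs $(a_j,b_j)=\pa_r^j(a,b)$, $0\le j\le m-1$, again solve \eqref{H}. Their values $(\hat a_j,\hat b_j)$ on $\Gamma$ satisfy
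\[
\hat a_j'=\hat a_{j+1}+K(g)g'\,\hat b_{j+1},\qquad \hat b_j'=g'\,\hat a_{j+1}+\hat b_{j+1}.
\]
The determinant of this system is at least $1-\mu^2$. By induction, $(\hat a_j,\hat b_j)\in C^{s-1-j}[0,L]$. Lemma \ref{max} and the relation $\pa_\sigma b_j=a_{j+1}$ now give, on $\Omega$,
\begin{equation}\label{bounds}
|(a_j,b_j)|_\sigma\le C\quad(j\le m-1),\qquad |b_j|\le C\quad(j\le m-2).
\end{equation}

\subsection{Estimates for differences}

Put $w=\pa_r^{m-1}\psi$, so that $(w_\sigma,w_r)=(a_{m-1},b_{m-1})$. The restriction of $\nabla w$ to $\Gamma$ is $C^\alpha$ up to the end points. Integrating along $\Gamma$, we obtain for $p,p'\in\Gamma$
\[
w(p')-w(p)-\nabla w(p)\cdot(p'-p)=O(|p'-p|^{1+\alpha}),
\]
with $o(|p'-p|)$ if $\alpha=0$. Whitney's extension theorem \cite[Chapter VI]{Ste} gives a compactly supported $w^0\in C^{1+\alpha}(\RR^2)$ with the same value and gradient as $w$ on $\Gamma$. On the strip $\Sigma=\RR\times(0,\bar\sigma]$ let
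\[
W=w\ \text{ in }\Omega,\qquad W=w^0\ \text{ in }\Sigma\setminus\Omega .
\]
Then $W\in C^1(\Sigma)$. By \eqref{bounds}, $|\nabla W|_\sigma$ is bounded, and hence so is $W$.

\begin{lemma}\label{diff}
On $\Sigma$ we have
\[
|\nabla W(r+h,\sigma)-\nabla W(r,\sigma)|_\sigma\le C|h|^\alpha,\qquad |W_\sigma(r,\sigma+h)-W_\sigma(r,\sigma)|\le C|h|^\alpha .
\]
\end{lemma}

\begin{proof}
We may assume $\alpha>0$ and $h>0$. Let $d=\max\{g(r)-\sigma,0\}$, which is a Lipschitz function.

\emph{Step 1. Points near $\Gamma$.} We claim that
\begin{equation}\label{near}
|\nabla W-\nabla w^0|_\sigma\le Cd^\alpha .
\end{equation}
Let $(r,\sigma)\in\Omega$. On the arc \eqref{dep} we have $(1-\mu)|r'-r|\le\nu(g(r))-\nu(\sigma)\le Cd$. Subtract from $(w_\sigma,w_r)$ its value at $(r,g(r))$. Constants solve \eqref{H}, so the difference is a solution, and its data on that arc are $O(d^\alpha)$. Lemma \ref{max} and the H\"older continuity of $\nabla w^0$ give \eqref{near}.

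\emph{Step 2. Horizontal differences.} Let $\tilde g=\min\{g,g(\cdot+h)\}$. If $\sigma\ge\tilde g(r)$, then $d\le Ch$ at both $(r,\sigma)$ and $(r+h,\sigma)$, so the first estimate follows from \eqref{near}. Below the graph of $\tilde g$, the difference of $(w_\sigma,w_r)$ and its translate solves \eqref{H}. Lemma \ref{max} extends the estimate to that region.

\emph{Step 3. Vertical differences.} Consider the square $[r,r+h]\times[\sigma,\sigma+h]$. If it is not contained in $\Omega$, then $d\le Ch$ on it and \eqref{near} applies. Otherwise, integrating $(w_\sigma)_\sigma=(Kw_r)_r$ over the square gives
\[
\int_r^{r+h}\big[w_\sigma(t,\sigma+h)-w_\sigma(t,\sigma)\big]dt=\int_\sigma^{\sigma+h}K(t)\big[w_r(r+h,t)-w_r(r,t)\big]dt .
\]
By Step 2, the right side is $O(h^{1+\alpha})$, and the integrand on the left differs from its value at $t=r$ by $O(h^\alpha)$. This proves the second estimate.
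\end{proof}

\subsection{Regularity up to the sonic line}

Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood--Paley projections in $r$, and let $\|\cdot\|$ be the maximum norm in $r$. We use the standard estimates $\|\Delta_\lambda H\|\le C\lambda^{-\alpha}\|H\|_{C^\alpha}$ and, for $\lambda\ge2$, $\|\pa_r\Delta_\lambda H\|\asymp\lambda\|\Delta_\lambda H\|$.

\begin{lemma}\label{dyadic}
\textup{(i)} On $\Sigma$,
\[
\|\Delta_\lambda W\|\le C\lambda^{-1-\alpha}\max\{\sigma,\lambda^{-2/3}\}^{-1/2},\qquad \|\Delta_\lambda W_\sigma\|\le C\lambda^{-\alpha}.
\]
\textup{(ii)} For each compact interval $I\subset(0,L)$ there are $\sigma_0>0$ and a function $\widetilde W$ on $\RR\times(0,\sigma_0]$, equal to $w$ on $I\times(0,\sigma_0]$, such that
\[
\|\Delta_\lambda\widetilde W\|\le C\lambda^{-5/6-\alpha},\qquad \|\Delta_\lambda\widetilde W_\sigma\|\le C\lambda^{-\alpha}.
\]
\end{lemma}

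\begin{proof}
Only large $\lambda$ need attention. Put $\sigma_\lambda=\lambda^{-2/3}$.

(i) Lemma \ref{diff} gives $\|\Delta_\lambda W_\sigma\|+\sqrt\sigma\,\|\Delta_\lambda W_r\|\le C\lambda^{-\alpha}$. This proves the claim for $\sigma\ge\sigma_\lambda$. For $\sigma<\sigma_\lambda$, integrate $\Delta_\lambda W_\sigma$ from $\sigma_\lambda$. This adds at most $C\lambda^{-2/3-\alpha}$.

(ii) Choose $\sigma_0$ so small that $g>\sigma_0$ on the closed $\nu(\sigma_0)$-neighbourhood of $I$. Let $\widetilde W$ solve $\widetilde W_{\sigma\sigma}=K\widetilde W_{rr}$ in $0<\sigma\le\sigma_0$, with the Cauchy data of $W$ on $\sigma=\sigma_0$. By Lemma \ref{max} it exists and equals $w$ on $I\times(0,\sigma_0]$.

The function $U=\Delta_\lambda\widetilde W$ is a smooth solution of the same equation, and $\|U\|+\|\nabla U\|\le C\lambda^{-\alpha}$ at $\sigma=\sigma_0$. Lemma \ref{max} gives the second bound. For the first, use $\nu$ as the independent variable and put $V=K^{1/4}U$. Then
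\[
V_{\nu\nu}-V_{rr}=NV,\qquad N=K^{-1/4}\pa_\nu^2(K^{1/4}),\qquad |N|\le C\nu^{-2}.
\]
Let $\mathcal E(\nu)=\max_\pm\|V_\nu\pm V_r\|$. We have $\|V\|\le C\lambda^{-1}\|V_r\|\le C\lambda^{-1}\mathcal E$. Integration along the characteristics therefore yields
\[
\mathcal E(\nu)\le C\lambda^{-\alpha}+C\lambda^{-1}\int_\nu^{\nu(\sigma_0)}t^{-2}\mathcal E(t)\,dt .
\]
Since $\nu(\sigma_\lambda)\asymp\lambda^{-1}$, Gronwall's inequality gives $\mathcal E\le C\lambda^{-\alpha}$ for $\sigma\ge\sigma_\lambda$. In that range
\[
\|U\|\le C\sigma^{-1/4}\lambda^{-1-\alpha}\le C\lambda^{-5/6-\alpha}.
\]
Next, $U_\sigma=K^{1/4}V_\nu-(K^{1/4})_\nu V$ and $\sqrt K\,U_r=K^{1/4}V_r$. At $\sigma=\sigma_\lambda$ we have $K^{1/4}\le C\lambda^{-1/6}$ and $|(K^{1/4})_\nu|\le C\lambda^{5/6}$, so $|\nabla U|_\sigma\le C\lambda^{-1/6-\alpha}$ there. By Lemma \ref{max} this bound persists for $\sigma<\sigma_\lambda$. Integrating $U_\sigma$ over an interval of length at most $\lambda^{-2/3}$ completes the proof.
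\end{proof}

\begin{proof}[Proof of Theorem \ref{hod}]
Consider three cases: $W$ on $\Sigma$ with $\delta=1/3$; $\widetilde W$ with $\delta=1/6$; and $W$ on $\{\sigma\ge\eps\}$ with $\delta=0$. In the first two we may assume $\alpha\ne\delta$ by lowering $s$ slightly. In the third we may assume $\alpha>0$, since $C^{m-1}$ regularity is already known. In each case Lemma \ref{dyadic} shows that the dyadic pieces are $O(\lambda^{-1-\alpha+\delta})$ and that their $\sigma$-derivatives are $O(\lambda^{-\alpha})$.

Recall that a dyadic sum $\sum H_\lambda$ on a strip is $C^t$, $0<t<1$, if $|H_\lambda|\le C\lambda^{-t}$ and $|\nabla H_\lambda|\le C\lambda^{1-t}$. If $\alpha<\delta$, apply this to the pieces themselves with $t=1+\alpha-\delta$. If $\alpha>\delta$, apply it to their $r$-derivatives with $t=\alpha-\delta$, and note that $w_\sigma\in C^\alpha$ by Lemma \ref{diff}. Either way $w\in C^{1+\alpha-\delta}$ in the corresponding part of $\Omega$.

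By \eqref{H}, every derivative of $(a,b)$ of order $k$ is a linear combination of $a_j,b_j$, $j\le k$, with smooth coefficients. By \eqref{bounds}, the functions $a_j$ with $j\le m-2$ and $b_j$ with $j\le m-3$ have bounded gradients. The remaining ones are $b_{m-2}=w$ (when $m\ge2$), $b_{m-1}=w_r$ and $a_{m-1}=w_\sigma$. Hence $(a,b)\in C^{s-1-\delta}$ wherever $w\in C^{1+\alpha-\delta}$. The statement about $a(\cdot,0)$ follows from \eqref{bounds} and Lemma \ref{diff}.
\end{proof}

\section{Solutions in the physical plane}\label{s4}

\subsection{Inversion}

Define $z$ by \eqref{z} and $z(0,0)=P$. By Theorem \ref{hod}, $z\in C^{s-1/3}(\overline\Omega)$, its Jacobian does not vanish, and $z(r,g(r))=\hat z(r)$ for $r\le\ell$. Global injectivity needs a separate argument.

\begin{lemma}\label{inj}
The map $z$ is one-to-one on $\overline\Omega\cap\{r\le\ell\}$.
\end{lemma}

\begin{proof}
Suppose that $z(r_1,\sigma_1)=z(r_2,\sigma_2)=z_0$. Put $X=(z-z_0)\cdot\ve$ and $Y=(z-z_0)\cdot\vn$. By \eqref{z},
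\begin{equation}\label{XY}
X_r=\frac aq-Y,\qquad X_\sigma=\frac{Kb}q,\qquad Y_r=X-\frac b{\rho q},\qquad Y_\sigma=-\frac a{\rho q}<0 .
\end{equation}
If $r_1=r_2$, the last inequality gives $\sigma_1=\sigma_2$. So let $r_1<r_2$.

The function $\hat Y(r)=Y(r,g(r))$ satisfies $\hat Y''+\hat Y=R>0$, and $\hat Y(r_i)\le Y(r_i,\sigma_i)=0$. Since $r_2-r_1<\pi$, Sturm's comparison gives $\hat Y\le0$ on $[r_1,r_2]$. For $r$ in this interval, let $\sigma^*(r)$ be the zero of $Y(r,\cdot)$ in $[0,g(r)]$ if $Y(r,0)\ge0$, and let $\sigma^*(r)=0$ otherwise. As $Y_\sigma$ is bounded away from zero, $\sigma^*$ is Lipschitz. Also $\sigma^*(r_i)=\sigma_i$.

The function $X^*(r)=X(r,\sigma^*(r))$ vanishes at $r_1$ and $r_2$. We claim that almost everywhere
\begin{equation}\label{Xstar}
(X^*)'-\frac{\rho Kb}{a}\,X^*\ \ge\ \frac{a^2-Kb^2}{qa}>0 .
\end{equation}
Where $\sigma^*>0$ we have $Y=0$ and $(\sigma^*)'=(\rho qX^*-b)/a$, and \eqref{XY} gives equality in \eqref{Xstar}. Where $\sigma^*=0$ we have $K=0$ and $Y\le0$, so $(X^*)'=a/q-Y\ge a/q$. This proves the claim. With an integrating factor, \eqref{Xstar} and $X^*(r_1)=0$ imply $X^*(r_2)>0$, a contradiction.
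\end{proof}

Extend $z$ to a $C^{s-1/3}$ map of the plane. By Lemma \ref{inj} and the inverse function theorem, it is a diffeomorphism on a neighbourhood of the compact set $\Omega_0$. Its inverse defines a solution of \eqref{euler}, \eqref{data} on $G=z(\Omega_0)$.

By the inequality $Y_\sigma<0$, the point $z(r,\sigma)$ with $\sigma<g(r)$ lies above the tangent to the wall at $\hat z(r)$. So $G$ is on the upper side of the wall. The sonic curve is $S=z([0,r^*]\times\{0\})$. The remaining side of $G$ is a level curve of $\theta+\nu$, hence a negative characteristic. By \eqref{normal} and \eqref{pos}, the patch is regular. The regularity stated in Theorem \ref{main}(a) follows from Theorem \ref{hod} and the inverse function theorem. Finally, $r$ increases from $0$ to $r^*$ along $\widehat{PD}$ and from $r^*$ to $\ell$ along $\widehat{DE}$. This proves Theorem \ref{main}(a), apart from uniqueness.

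\subsection{Necessity and uniqueness}

Let $G$ be any patch with $C^1$ data. We need two facts about its characteristics, oriented by $\tau_\pm$.

First, \emph{the sign of $\pa_{\ve}(\theta\mp\nu)$, which may be zero, is constant along each integral curve of $\tau_\pm$ in $G\setminus S$.} Indeed, $\theta\mp\nu$ is invariant under the flow of the $C^1$ field $\tau_\pm$, so its differential is transported by the linearized flow. By continuity this remains true at the wall and on $\widehat{ED}\setminus\{D\}$. The differential thus vanishes everywhere on the curve or nowhere. It annihilates $\tau_\pm$, and $\ve$ is transversal to $\tau_\pm$, which proves the fact.

Second, \emph{every negative characteristic from the wall ends on $S$, and so does every positive one if $D=E$.} The stream function is bounded on $G$, because $\pa G$ is rectifiable, and $\tau_\pm\cdot\nabla\psi=-\rho c$ is bounded away from zero. So each characteristic has finite length and has both ends on $\pa G$. It cannot end on the wall, where $\tau_\pm$ point into $G$. A negative characteristic other than $\widehat{ED}$ cannot meet $\widehat{ED}\setminus\{D\}$. This proves the fact.

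At an end point on $S$, $\sigma$ tends to zero from above and $\tau_\pm$ tends to $\vn$. Since $\pa_{\ve}\nu=0$ on $S$, we get
\begin{equation}\label{end}
\rho\,\pa_{\ve}(\theta\pm\nu)=\rho\,\pa_{\ve}\theta=\pa_{\vn}\sigma\le0\qquad\text{at such a point.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If the patch is regular, \eqref{end} and the connectedness of $S$ give $\pa_{\vn}\sigma<0$ on all of $S$. Hence $\pa_{\ve}(\theta\pm\nu)<0$ on and near $S$. The two facts then give $(\hat\theta+\hat\nu)'<0$ on the whole wall.

For a general patch, suppose that $(\hat\theta+\hat\nu)'>0$ on an interval. The negative characteristics from this interval end at points of $S$ where $\pa_{\ve}\theta\ge0$. By \eqref{end} and \eqref{frame}, $\nabla\theta=0$ at these points. The values of $\theta$ there are the values of $\hat\theta+\hat\nu$ on the interval, so they fill an interval. But $\theta|_S$ is a Lipschitz function of arclength, and the critical values of such a function form a null set. Hence $(\hat\theta+\hat\nu)'\le0$.

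If $D=E$, the same arguments apply to $\hat\theta-\hat\nu$. If $\hat M$ is nondecreasing, then $(\hat\theta-\hat\nu)'\le(\hat\theta+\hat\nu)'$.
\end{proof}

The next lemma completes the proof of Theorem \ref{main}(a).

\begin{lemma}\label{uniq}
Let $C^1$ data satisfy \eqref{A}. For any regular patch, $(r,\sigma)$ is a $C^1$ diffeomorphism of $G$ onto $\Omega_0$. Its inverse is given by \eqref{z}, where $(a,b)$ is the solution of \eqref{H}, \eqref{bc}. In particular, this solution is continuous on $\Omega_0$, and the patch is unique.
\end{lemma}

\begin{proof}
As above, $\pa_{\vn}\sigma<0$ on $S$, so no characteristic starts on $S$. No positive characteristic starts on $\widehat{ED}\setminus\{D,E\}$, because $\tau_+$ points out of $G$ there. So all characteristics start on the wall. By \eqref{A} and the first fact, $\pa_{\ve}(\theta\pm\nu)<0$ on $G$. By \eqref{riem}, the Jacobian of $(r,\sigma)$ does not vanish on $G$.

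Along the negative characteristic from $\hat z(r')$ we have $r-\nu=\eta(r')$, and by \eqref{riem} $\sigma$ decreases strictly from $g(r')$ to $0$. These curves fill $G\setminus S$, and $\eta$ is injective. Hence $G\setminus S$ is mapped bijectively onto $\Omega_0\cap\{\sigma>0\}$. On the arc $S$ the function $r$ is locally injective, hence injective. So the map is a diffeomorphism of $G$ onto $\Omega_0$.

Its inverse gives a solution of \eqref{H}, \eqref{bc} on $\Omega_0$. Characteristics followed upwards stay in $\Omega_0$ until they reach $\Gamma$, so the uniqueness in Lemma \ref{max} applies.
\end{proof}

\subsection{Analytic data and the free arc}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The closed arc $\Gamma$ is analytic and noncharacteristic, including its end points. The Cauchy--Kovalevskaya theorem gives an analytic solution near $\Gamma$. It agrees with ours near $\Gamma$ by Lemma \ref{max}. Hence $|\hat a_j|+|\hat b_j|\le C^{j+1}j!$ for all $j$. By Lemma \ref{max} and $\pa_\sigma b_j=a_{j+1}$, the same bound holds for $a_j,b_j$ on $\overline\Omega$, with a larger $C$.

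So $a$ and $b$ are analytic on each horizontal line, including $\sigma=0$. These lines are noncharacteristic for \eqref{H}. By the theorems of Cauchy--Kovalevskaya and Holmgren, $(a,b)$ extends to an analytic solution near $\overline\Omega$. Then $z$ extends to an analytic diffeomorphism of a neighbourhood of $\overline\Omega$. The extended flow is subsonic where $\sigma<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
If a regular bubble exists, then $(\hat\theta\pm\hat\nu)'<0$ on $\widehat{PQ}$ by Theorem \ref{main}(b). This gives \eqref{join}.

Conversely, assume \eqref{join}. By Theorem \ref{main}(a), it suffices to extend $\hat\nu$ and $R$, as functions of $r$, over the gap $[r_E,r_F]$ with their given regularity and with
\[
|d\hat\nu/dr|<1,\qquad R>0,\qquad \int_{r_E}^{r_F}R\,\ve\,dr=F-E .
\]
Extend $d\hat\nu/dr$ slightly into the gap and blend it into a constant, chosen to give the increment $\nu_F-\nu_E$. If the blending zones are short, this constant has modulus less than one by \eqref{join}. Also $\hat\nu$ is then close to the linear interpolant, so it corresponds to a Mach number in $(1,\infty)$.

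By \eqref{join}, $F-E$ lies in the open cone spanned by $\ve(r_E)$ and $\ve(r_F)$. Take nonnegative $\chi_1,\chi_2\in C_c^\infty(r_E,r_F)$, concentrated so near the two ends that $F-E$ lies in the open cone spanned by $\int\chi_1\ve\,dr$ and $\int\chi_2\ve\,dr$. Let $R_0$ be a positive extension of $R$ whose integral over the gap is small. Then $R=R_0+c_1\chi_1+c_2\chi_2$ works for suitable $c_1,c_2>0$.

For the last statement, let $\widehat{FQ}$ be the mirror image of $\widehat{PE}$ in a vertical line to the right of $E$. Then \eqref{join} reduces to $\theta_E>0$. Average the extensions of $\hat\nu$ and $R$ with their mirror images. The resulting bubble is symmetric by uniqueness, and it contains the patch by construction.
\end{proof}

\section{Optimality}\label{s5}

This section proves Theorem \ref{sharp}. Fix $g$. For a continuous function $f$ of any sign, let $Tf=\psi(\cdot,0)$, where $\psi$ comes from \eqref{H}, \eqref{bc}. Since $Tf(r)=-\int_0^{g(r)}a\,d\sigma$, Lemma \ref{max} gives the following properties.
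\begin{itemize}
\item $T$ is linear and bounded in the maximum norm.
\item $Tf$ is supported in the union of the intervals $[\eta(r),\xi(r)]$, $r\in\operatorname{supp}f$.
\item On $[0,r^*]$, $Tf$ depends only on the restriction of $f$ to $[0,\ell]$.
\end{itemize}
We allow complex $f$ by linearity.

\subsection{The Fourier transform of the sonic trace}

For real $\lambda$, let $Z_\lambda(\sigma)$ solve
\[
Z_\lambda''+\lambda^2KZ_\lambda=0,\qquad Z_\lambda(0)=0,\qquad Z_\lambda'(0)=1 .
\]
The function $V=e^{i\lambda r}Z_\lambda(\sigma)$ satisfies $V_{\sigma\sigma}=KV_{rr}$. So the form $V\,d\phi-\psi\,(V_\sigma\,dr+KV_r\,d\sigma)$ is closed. Integrate it over the boundary of $\Omega\cap\{\sigma>\eps\}$ and let $\eps\to0$. Since $\psi=0$ and $d\phi=f\,dr$ on $\Gamma$, we obtain
\begin{equation}\label{green}
\int_0^Le^{i\lambda r}\,Tf(r)\,dr=-\int_0^Le^{i\lambda r}Z_\lambda(g(r))\,f(r)\,dr .
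\end{equation}

The Airy approximation at a simple turning point \cite[Chapter 11]{Olv} gives, for some $c_0>0$,
\begin{equation}\label{airy}
Z_\lambda(\sigma)=2c_0\,\lambda^{-5/6}K^{-1/4}\big(\cos(\lambda\nu-\tfrac{5\pi}{12})+o(1)\big)\qquad(\lambda\to+\infty),
\end{equation}
uniformly on compact subsets of $(0,\bar\sigma]$. We also use the following bound. If $H\in C^\beta(\RR)$ is supported in an interval $J$ with $|J|\ge1/\lambda$, then
\begin{equation}\label{decay}
\Big|\int e^{i\lambda r}H\,dr\Big|\le C|J|\,\lambda^{-\beta}\|H\|_{C^\beta}.
\end{equation}
It follows by taking repeated differences of $H$ with step $\pi/\lambda$.

\begin{lemma}\label{unb}
Let $I\subset[0,r^*]$ be a nondegenerate compact interval, and suppose that $T:C^{s-1}[0,\ell]\to C^\beta(I)$ is bounded. Then $\beta\le s-1/6$. If $0\in I$ and $g'(0)>0$, then $\beta\le s-1/3$.
\end{lemma}

\begin{proof}
\emph{Step 1. An interior interval.} Choose a real $\zeta\not\equiv0$, smooth and supported in the interior of $I$. Take its support so short that $\zeta(\xi(r))\zeta(\eta(r))\equiv0$. This is possible because $\xi-\eta=2\nu(g)>0$ on $(0,L)$. Put
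\[
f_\lambda(r)=\zeta(\xi(r))\,e^{-i\lambda\xi(r)} .
\]
It has compact support in $(0,\ell)$, and $\|f_\lambda\|_{C^{s-1}}\le C\lambda^{s-1}$. Write $\zeta(r)=\int\hat\zeta(k)e^{ikr}dk$. By \eqref{green},
\[
\int e^{i\lambda r}\zeta\,Tf_\lambda\,dr=-\int\hat\zeta(k)\int e^{i(\lambda+k)r}Z_{\lambda+k}(g)\,f_\lambda\,dr\,dk .
\]
By \eqref{green} again, the inner integral is bounded uniformly in $k$ and $\lambda$. So the range $|k|>\lambda/2$ contributes less than any power of $1/\lambda$. In the range $|k|\le\lambda/2$ we use \eqref{airy} and dominated convergence. The part of the cosine with phase $(\lambda+k)\eta$ produces the factor $\zeta(\xi)\zeta(\eta)=0$. Therefore
\[
\lambda^{5/6}\int e^{i\lambda r}\zeta\,Tf_\lambda\,dr\ \longrightarrow\ -c_0\,e^{-5\pi i/12}\int K(g)^{-1/4}\zeta(\xi)^2\,dr\neq0 .
\]
With \eqref{decay} this gives $\lambda^{-5/6}\le C\lambda^{s-1-\beta}$ for large $\lambda$. Hence $\beta\le s-1/6$.

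\emph{Step 2. The end point.} Let $g'(0)>0$. Fix $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. For small $\eps$, put
\[
\lambda=\kappa\eps^{-3/2},\qquad f^\eps(r)=\chi(r/\eps)\cos\lambda r .
\]
On $[\eps,2\eps]$ we have $g\asymp\eps$. Fix $\kappa>0$ so small that $\lambda^2K(g)g^2\le1$ there. Then $Z_\lambda(g)\ge g/2$ on this interval, by Sturm's comparison. Since $\lambda\eps\to\infty$, the real part of \eqref{green} gives
\begin{equation}\label{corner}
\Big|\int Tf^\eps\cos\lambda r\,dr\Big|\ge c_1\eps^2,\qquad c_1>0 .
\end{equation}
As $\nu(g)=O(\eps^{3/2})$ on $[\eps,2\eps]$, the function $Tf^\eps$ is supported in $[\eps/2,3\eps]$. Moreover $\|f^\eps\|_{C^{s-1}}\le C\lambda^{s-1}$. By \eqref{decay}, $\eps\le C\lambda^{s-1-\beta}$. Since $\eps\asymp\lambda^{-2/3}$, we conclude that $\beta\le s-1/3$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

(a) Multiplication by the wall speed is an isomorphism of $C^{s-1}[0,\ell]$, so we may work with $f$ instead of $R$. Let $I$ and a noninteger $\beta$ be excluded by Lemma \ref{unb}. The sets $\{f:\|Tf\|_{C^\beta(I)}\le n\}$ are closed, by the Arzel\`a--Ascoli theorem. They have empty interior, since otherwise $T$ would be bounded. Take the union over $n$, over rational noninteger $\beta$, and over intervals with rational end points. We find that for a residual set of $f$, $Tf\notin C^\beta(I)$ for all excluded pairs $(I,\beta)$.

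It remains to pass from $Tf$ to the curve. Suppose that $z(I\times\{0\})$ is a $C^\beta$ curve, where we may assume that $1<\beta<s$ and $\beta$ is not an integer. Its unit tangent is a $C^{\beta-1}$ function of arclength. Arclength is a function of $r$ of class $C^t$ for every $t<s-1/3$, and $s-1/3>\max\{1,\beta-1\}$. So the tangent is $C^{\beta-1}$ in $r$. By \eqref{z}, $b/a\in C^{\beta-1}(I)$ on $\sigma=0$. Theorem \ref{hod} gives $a(\cdot,0)\in C^{\beta-1}$. Hence $(Tf)'=b(\cdot,0)\in C^{\beta-1}(I)$, that is, $Tf\in C^\beta(I)$. This proves (a).

(b) Take $g$ smooth with $g'(0)>0$. With $\eps_0$ small, put $\eps_j=8^{-j}\eps_0$, $\lambda_j=\kappa\eps_j^{-3/2}$, and
\[
f=1+\sum_{j\ge0}\lambda_j^{-1/3}f^{\eps_j}.
\]
The terms of the sum have disjoint supports and bounded $C^{1/3}$ norms. So $f$ is positive and belongs to $C^{1/3}$, and the corresponding wall data are $C^{4/3}$ and satisfy \eqref{A}.

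Suppose that a regular patch exists. By Lemma \ref{uniq}, $Tf$ is $C^1$ on $[0,r^*]$, and by Theorem \ref{hod} so is $T1$. Thus $H=Tf-T1=\sum\lambda_j^{-1/3}Tf^{\eps_j}$ is $C^1$. It vanishes in the gaps between the disjoint intervals $J_j=[\eps_j/2,3\eps_j]$, so $H'(0)=0$. On the other hand, \eqref{corner} and an integration by parts give
\[
c_1\eps_j^2\lambda_j^{-1/3}\le3\eps_j\lambda_j^{-1}\max_{J_j}|H'| .
\]
Hence $\max_{J_j}|H'|\ge c_1\kappa^{2/3}/3$ for all $j$, a contradiction.

(c) Let $f_0$ be the analytic datum. Put $f=f_0+f_1$, where $f_1\in C_c^\infty(0,\ell)$ is small, nonnegative and not identically zero. Let $(a^1,b^1)$ be the solution with datum $f_1$. Its trace on $\sigma=0$ has compact support in $(0,\ell)$. The trace is not identically zero, because $\int Tf_1\,dr<0$ by \eqref{green} with $\lambda=0$. Let $r_0$ be the left end of its support.

Suppose that the bubble for $f$ extends as a $C^1$ solution to a neighbourhood of $z(r_0,0)$. The hodograph Jacobian is nonzero at that point, so $(a,b)$ extends as a solution of \eqref{H} to a disc centred at $(r_0,0)$. After subtracting the analytic solution for $f_0$, we see that $(a^1,b^1)$ extends too.

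In the half disc $\sigma<0$ the system is elliptic with analytic coefficients, so the extension is analytic there. Its Cauchy data vanish on $\{\sigma=0,\ r<r_0\}$. By Holmgren's theorem it vanishes near that segment, and hence in the whole half disc. By continuity, the trace vanishes on both sides of $r_0$. This contradicts the choice of $r_0$. \qed

\end{document}
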